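\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\Jp}{J/\psi}
\newcommand{\GeV}{\mbox{\,GeV}}
\newcommand{\pb}{\mbox{\,pb}}
\newcommand{\rinv}{\langle r^{-1}\rangle}
\newcommand{\trace}{\mathop{\rm tr}\nolimits}

\begin{document}
\title{Signals of double intrinsic charm at leading order in QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forecasts for double $\Jp$ production from intrinsic charm rest on a postulated
Fock-state distribution whose normalization is fitted. We calculate the
lowest-order QCD contribution in which the charm quarks are attached to both
valence quarks of a pion, and obtain its normalization, momentum dependence and
polarization. It contains a peak at the full beam momentum with almost
longitudinal mesons. The channel $\pi^-p\to\Jp\,\Jp\,n$ and its ratio to the
production of two charmed diquarks follow in closed form.
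\end{abstract}

\section{Introduction}

The idea that light hadrons contain heavy quarks at large momentum fraction goes
back to Brodsky, Hoyer, Peterson and Sakai~\cite{BHPS}. These intrinsic quarks
differ from the ordinary sea by being attached to more than one valence quark.
For one heavy pair their effects can be organized in inverse powers of the heavy
mass~\cite{OPE}. For two pairs, as in the pion state
$|\bar udc\bar cc\bar c\rangle$, predictions have relied on the model of Vogt
and Brodsky~\cite{VB},
\begin{equation}\label{eq:model}
dP\propto\frac{\delta(1-\sum_ix_i)\prod_idx_i}{(m_\pi^2-\sum_i\hat m_i^2/x_i)^2},
\qquad
\sigma_{\psi\psi}=f_{\psi/\pi}^2\,\frac{P_{icc}}{P_{ic}}\,\sigma_{ic}.
\end{equation}
The forecast of Koshkarev and Groote for COMPASS~\cite{KG} is of this kind. The
shape in Eq.~(\ref{eq:model}) is an ansatz, the probability $P_{icc}$ is fitted
to the data it is meant to explain, and spin is absent.

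In this paper we calculate the signal from the QCD Lagrangian. We work at Born
level in the collinear expansion and treat the $\Jp$ as a nonrelativistic color
singlet~\cite{BBL}. The main result is the cross section~(\ref{eq:main}). The
pion enters its endpoint term only through $f_\pi$ and the midpoint of the
distribution amplitude. If the target proton turns into a neutron, the remaining
input is a pair of standard generalized parton distributions (GPDs). No
intrinsic charm probability and no coalescence fraction has to be supplied.

\section{Review of existing data and calculations}

NA3 measured double $\Jp$ cross sections of $18\pm8\pb$ and $30\pm10\pb$ per
nucleon with $\pi^-$ beams of $150$ and $280\GeV/c$~\cite{NA3}. Normalized to
the NA3 data, Eq.~(\ref{eq:model}) gives $20$--$48\pb$ at
$190\GeV/c$~\cite{GGGK}. COMPASS has since found $10.7\pm2.3\pm3.2\pb$ per
nucleon on ammonia~\cite{COMPASS}. Single parton scattering (SPS) describes these
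events~\cite{COMPASS,FP}, and the share of a component with the model shape is
below $0.24$ at $90\%$ confidence level. The other evidence used in
Ref.~\cite{KG} was the SELEX signal near $3520$\,MeV~\cite{SELEX}. LHCb has now
observed the $\Xi_{cc}^+$ about $100$\,MeV higher~\cite{LHCb}. Neither source
therefore fixes $P_{icc}$ any longer.

Several ingredients of our calculation are known. Two simultaneous hard
scatterings joined by hadron wave functions form the Landshoff
mechanism~\cite{Landshoff}. Double annihilation, with a separate final state for
each annihilation, was applied to four-muon events in Ref.~\cite{HHS}. Its
exclusive version $\pi N\to\gamma^*\gamma^*N'$ was studied in Ref.~\cite{BMZ}.
The closest graph is that of Harland-Lang, Khoze and Ryskin~\cite{HKR}, who
formed a $\Jp$ pair from two $gg\to c\bar c$ scatterings in central exclusive
production. They found a small correction that vanishes at threshold for on-shell
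gluons. Doubly heavy hadrons from different scatterings were simulated in
Ref.~\cite{Egede}, and the decay of a compact $cc\bar c\bar c$ state into two
pions was factorized in Ref.~\cite{FL}. Longitudinal polarization as a sign that
the whole pion takes part is familiar from Drell--Yan and single $\Jp$
production~\cite{BB}. We are not aware of an earlier calculation of the
quark-initiated double $\Jp$ cross section derived below.

\section{Double intrinsic charm at leading order}

Let $p$ and $p'$ be the light-like parts of the pion and nucleon momenta, with
$s=2p\cdot p'$. The mesons have mass $m=2m_c$ and momenta $P_1,P_2$. Up to a
small transverse part their sum is $Q=xp+x'p'$, so that $M^2\equiv Q^2=xx's$ and
$x$ is the share of the beam momentum. With $\theta$ the angle to the beam in the
rest frame of the pair, we write
\[
\eta=\frac{4m^2}{M^2},\qquad\beta^2=1-\eta,\qquad
\kappa=\beta^2\sin^2\theta=\frac{4p_T^2}{M^2},\qquad m_T^2=m^2+p_T^2 .
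\]
We keep the leading term for $\Lambda\ll mv\ll m$ at fixed $\beta$, where $v$ is
the quark velocity in the $\Jp$ and $\Lambda$ is the hadronic scale. Hadronic
matrix elements of the beam and target contain light fields only. As usual at
Born level, we neglect soft exchanges between the two hadrons and interactions
between the two mesons. Overall phases are dropped.

\subsection{The graphs}

We call a graph intrinsic if both a $\bar u$ and a $d$ from the $\pi^-$ are
attached to the charm lines. This takes at least two gluons, hence order $g^4$.
At this order the gluons must end on different charm lines, since a line without
a vertex cannot be created. Each gluon then produces a nearly real $c\bar c$ pair
and is timelike. Each light line must therefore be an annihilation on a target
parton,
\[
\bar u_\pi+u_N\to g^*\to c\bar c,\qquad d_\pi+\bar d_N\to g^*\to c\bar c .
\]
Both pairs are color octets. A singlet meson must take its quark from one gluon
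and its antiquark from the other, and there are two ways of doing so. These two
graphs are the complete set at order $g^4$. They leave a flavorless pion remnant
and so do not interfere with SPS.

In the target rest frame, annihilation on a sea parton appears as the emission of
a slow quark which then scatters on the target~\cite{BHMT}. In that time ordering
the graphs pass through the state $|\bar udc\bar cc\bar c\rangle$. The
calculation does not depend on this picture.

Each meson shares its momentum equally between its quarks, so both gluons carry
$Q/2+O(mv)$. With $J_q^{a\mu}=\bar q\gamma^\mu T^aq$ the amplitude is
\begin{equation}\label{eq:start}
{\cal M}=\frac{16g^4}{M^4}\int d^4y\,
\langle XX'|J_u^{a\mu}(\tfrac y2)J_d^{b\nu}(-\tfrac y2)|\pi N\rangle\,
\langle\psi\psi|J^a_{c\mu}(\tfrac y2)J^b_{c\nu}(-\tfrac y2)|0\rangle ,
\end{equation}
where $X$ and $X'$ are the remnants of the pion and the nucleon.

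Put $y=\lambda\ell+\lambda'\ell'+r$, with $\ell=p'/(p\cdot p')$,
$\ell'=p/(p\cdot p')$ and $r$ transverse. Then
$d^4y=d\lambda\,d\lambda'\,d^2r/(p\cdot p')$. The light matrix element varies
over $\lambda,\lambda'\sim1$, which means longitudinal distances of order $1/M$,
and over $r\sim1/\Lambda$. The charm matrix element varies over distances
$1/(mv)$. At leading power we therefore set $\lambda=\lambda'=0$ in the charm
factor and $r=0$ in the light factor, and the integral splits in two.

\subsection{The charm quarks}

The amplitude for finding the quarks of a $\Jp$ at separation $y$ is
\begin{equation}\label{eq:BS}
\langle P,\epsilon|c^i(\tfrac y2)\,\bar c^j(-\tfrac y2)|0\rangle
=\frac{\delta^{ij}}{\sqrt3}\,\frac{\Psi(\rho)}{2\sqrt m}\,
\slashed\epsilon(\slashed P+m),\qquad\rho^2=\frac{(P\cdot y)^2}{m^2}-y^2 .
\end{equation}
Here $\Psi$ is the normalized Schr\"odinger wave function, $\rho$ is the distance
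in the meson rest frame, and we use real polarization vectors. The relative time
in that frame is at most of order $1/(mv)$. It is short compared with the orbital
period $1/(mv^2)$ and has been neglected. At $y=0$, Eq.~(\ref{eq:BS}) gives the
standard decay constant $f_\psi^2=12\Psi(0)^2/m$.

For $y=r$ both mesons have $\rho^2=\vec r^{\,2}+(\vec p_T\cdot\vec r)^2/m^2$.
Rescaling the component of $\vec r$ along $\vec p_T$ gives
\begin{equation}\label{eq:overlap}
\int d^2r\,\Psi(\rho)^2=\frac m{m_T}\,2\pi\int_0^\infty\rho\,d\rho\,\Psi(\rho)^2
=\frac m{2m_T}\,\rinv ,
\end{equation}
where $\rinv$ is the mean inverse distance of the quarks in the $\Jp$. This
quantity takes the place that $\Psi(0)^2$ has in SPS.

The two graphs differ by $\mu\leftrightarrow\nu$ in the Dirac trace
\[
h_{\mu\nu}=\trace\big[\gamma_\mu\slashed\epsilon_1(\slashed P_1+m)
\gamma_\nu\slashed\epsilon_2(\slashed P_2+m)\big].
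\]
With $a_{\{\mu}b_{\nu\}}=a_\mu b_\nu+a_\nu b_\mu$ one finds
\begin{align}
h_{\mu\nu}={}&2M^2\big(\epsilon_{1\{\mu}\epsilon_{2\nu\}}
-g_{\mu\nu}\,\epsilon_1\!\cdot\!\epsilon_2\big)
+4(\epsilon_1\!\cdot\!\epsilon_2)P_{1\{\mu}P_{2\nu\}}
+4g_{\mu\nu}(\epsilon_1\!\cdot\!P_2)(\epsilon_2\!\cdot\!P_1)\nonumber\\
&-4(\epsilon_2\!\cdot\!P_1)\,\epsilon_{1\{\mu}P_{2\nu\}}
-4(\epsilon_1\!\cdot\!P_2)\,\epsilon_{2\{\mu}P_{1\nu\}} .\label{eq:h}
\end{align}
This tensor is symmetric and obeys $Q^\mu h_{\mu\nu}=0$, as current conservation
requires. The graphs thus add, and with $\trace T^aT^b=\delta^{ab}/2$,
\begin{equation}\label{eq:charm}
\langle\psi\psi|J^a_{c\mu}(\tfrac r2)J^b_{c\nu}(-\tfrac r2)|0\rangle
=\frac{\delta^{ab}}{12m}\,\Psi(\rho)^2\,h_{\mu\nu}.
\end{equation}

In the rest frame of the pair, let $\hat k$ be the direction of $P_1$ and write
$h^{ij}=2M^2S^{ij}$. Transverse polarizations are $(0,\vec e_{1,2})$, and
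longitudinal ones are $\epsilon_{1,2}=(\pm\beta,\hat k)/\sqrt\eta$.
Equation~(\ref{eq:h}) gives
\[
S^{ij}=\begin{cases}
e_1^{\{i}e_2^{j\}}-\vec e_1\!\cdot\!\vec e_2\,(\delta^{ij}-\beta^2\hat k^i\hat k^j)
&\mbox{both transverse},\\
\sqrt\eta\;\hat k^{\{i}e^{j\}}&\mbox{one longitudinal},\\
(2-\beta^2)\hat k^i\hat k^j-\delta^{ij}&\mbox{both longitudinal}.
\end{cases}
\]
If $\vec e_{1,2}$ denote the polarizations in the meson rest frames, the three
cases combine to
\[
S=B\,(e_1e_2^T+e_2e_1^T-\vec e_1\!\cdot\!\vec e_2)\,B,\qquad
B=1-(1-\sqrt\eta)\,\hat k\hat k^T .
\]
Take the beam along $\hat z$ and $\hat k$ in the $(\hat x,\hat z)$ plane. Since
$B^2=1-\beta^2\hat k\hat k^T$, the vectors $B\hat x/\sqrt{1-\kappa}$,
$B\hat y$ and the unit vector along $B^{-1}\hat z$ are orthonormal. We label them
$X,Y,Z$. The $Z$ axis is the direction of $xp-x'p'$ in either meson rest frame.
With $[XY]=e_1^Xe_2^Y$ and so on,
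\begin{align}
S_0\equiv S^{11}+S^{22}&=-(2-\kappa)[ZZ]-\kappa\big([XX]-[YY]\big),\label{eq:S0}\\
S^{11}-S^{22}&=\kappa[ZZ]+(2-\kappa)\big([XX]-[YY]\big),\nonumber\\
S^{12}&=\sqrt{1-\kappa}\,\big([XY]+[YX]\big).\nonumber
\end{align}
The two polarization sums that we need are therefore
\begin{equation}\label{eq:K}
K_0=\sum_{\rm pol}S_0^2=4-4\kappa+3\kappa^2,\qquad
K_2=\frac14\sum_{\rm pol}\sum_{j,k=1}^2\big(2S^{jk}-\delta^{jk}S_0\big)^2
=8-8\kappa+\tfrac32\kappa^2 .
\end{equation}

\subsection{The light quarks}

The pion supplies the fields $\bar u,d$ and the nucleon the fields $u,\bar d$.
Their leading components are collected in
\[
O^I_\sigma=\int d\lambda\;\bar u(\tfrac\lambda2\ell)\,\Gamma_\sigma t^I\,
d(-\tfrac\lambda2\ell),\qquad
\Gamma_V=\slashed\ell,\quad\Gamma_A=\slashed\ell\gamma_5,\quad
\Gamma_j=\slashed\ell\gamma^j\quad(j=1,2),
\]
with $t^0=1/\sqrt3$, $t^{1,\dots,8}=\sqrt2\,T^{1,\dots,8}$ and gauge links
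understood. The nucleon operators $O'^I_\sigma$ follow from $\ell\to\ell'$ and
$u\leftrightarrow d$. The unweighted $\lambda$ integral gives the two partons
equal momenta. The Fierz identity replaces $\int d\lambda\,d\,\bar u$ by
$-\frac14\sum\bar\Gamma_\sigma t^IO_\sigma^I$, where
$\bar\Gamma_\sigma=\slashed p,\ \gamma_5\slashed p,\ \slashed p\gamma^j$. The
resulting traces are
\[
\frac{\trace[\gamma^\mu\bar\Gamma'_{\sigma'}\gamma^\nu\bar\Gamma_\sigma]}
{4\,p\cdot p'}=
\begin{cases}
\delta_\perp^{\mu\nu}&(\sigma,\sigma')=(V,V),(A,A),\\
\delta^{j\{\mu}\delta^{\nu\}k}-\delta^{jk}\delta_\perp^{\mu\nu}
&(\sigma,\sigma')=(j,k),
\end{cases}
\qquad
\trace[T^at^IT^at^J]=C_I\delta^{IJ},
\]
with $C_I=4/3$ for the singlet and $-1/6$ for the octet. The $VA$ trace is
antisymmetric and drops out against $h_{\mu\nu}$. The other mixed traces vanish.
Inserting Eqs.~(\ref{eq:overlap}) and~(\ref{eq:charm}) into
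Eq.~(\ref{eq:start}) gives
\begin{equation}\label{eq:amp}
{\cal M}=\frac{g^4\rinv}{3M^2m_T}\sum_IC_I\Big[
\big(O^I_VO'^I_V+O^I_AO'^I_A\big)S_0
+O^I_jO'^I_k\big(2S^{jk}-\delta^{jk}S_0\big)\Big],
\end{equation}
where $O$ and $O'$ now stand for $\langle X|O|\pi\rangle$ and
$\langle X'|O'|N\rangle$.

For the color representations $R={\bf1},{\bf8}$ we define
\begin{equation}\label{eq:F}
F_{R\sigma}(x)=\frac1{8\pi}\sum_{I\in R}\sum_X\delta(1-x-\ell\cdot p_X)\,
\big|\langle X|O^I_\sigma|\pi\rangle\big|^2\ \ge0,
\end{equation}
and $F_{RT}$ as the sum over $\sigma=j=1,2$. The functions $F'_{R\sigma}(x')$ are
defined in the same way for the spin-averaged nucleon. The factor $1/8\pi$ makes
$F$ a number density. Indeed, the light-front mode expansion gives
$O=\sqrt2\int dx\,A(x)$, where $A(x)$ annihilates a normalized pair with fractions
$x/2,x/2$ at one transverse point, and the covariant norm of the hadron state
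supplies $4\pi$. Thus $F$ is the double parton distribution~\cite{DOS} at equal
fractions and zero distance, resolved in color and spin.

\subsection{The cross section}

Color invariance and the rotations and reflections that preserve the beam axis
remove all interference terms from the sums over $X$ and $X'$. They also make all
members of a color multiplet, and both values of $j$, contribute equally. The flux
factor is $1/2s$, and the phase space of two identical mesons is
$\beta\,d\cos\theta/32\pi$. The integral over $Q$ leaves $dx\,dx'$ times the delta
functions of Eq.~(\ref{eq:F}), which yields $(8\pi)^2FF'$. The color weights
$C_R^2/\dim R$ are $16/9$ and $1/288$. With $g^2=4\pi\alpha_s$ we arrive at
\begin{equation}\label{eq:main}
\boxed{\;\frac{d\sigma}{dx\,dx'\,d\cos\theta}
=\frac{2^{12}\pi^5}{81}\,\frac{\alpha_s^4\,\beta\,\rinv^2}{s\,M^4m_T^2}
\sum_Rw_R\Big[\big(F_{RV}F'_{RV}+F_{RA}F'_{RA}\big)K_0+F_{RT}F'_{RT}K_2\Big]\;}
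\end{equation}
for $-1\le\cos\theta\le1$, with $w_{\bf1}=1$ and $w_{\bf8}=1/512$.

To integrate over the angle, put $u=4m_T^2/M^2=1-\beta^2\cos^2\theta$, so that
$\kappa=u-\eta$. The integrals of $1/u$, $1$ and $u$ over $\beta\,d\cos\theta$
are $L=\ln\frac{1+\beta}{1-\beta}$, $2\beta$ and $2\beta(1-\beta^2/3)$. Hence
$\int d\cos\theta\,\beta K_i/m_T^2=4G_i/M^2$, where
\begin{equation}\label{eq:G}
G_0=(4+4\eta+3\eta^2)L-(4+10\eta)\beta,\qquad
G_2=(8+8\eta+\tfrac32\eta^2)L-(14+5\eta)\beta .
\end{equation}
Near threshold $G_0\to8\beta$ and $G_2\to16\beta$. Unlike the gluonic amplitude
of Ref.~\cite{HKR}, the present one stays finite there.

Since $F,F'\sim\Lambda^2$ and $\rinv\sim mv$, the cross section at fixed $m^2/s$
scales as $\alpha_s^4v^2\Lambda^4/m^6$. SPS scales as $\alpha_s^4v^6/m^2$. The
intrinsic term is thus of the same order in $\alpha_s$ as SPS and is suppressed
by $(\Lambda/mv)^4$, which is much milder than $(\Lambda/m)^4$.

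\section{Double intrinsic charm at modern experiments}

\subsection{Double $\Jp$ production at COMPASS and AMBER}

According to Eq.~(\ref{eq:main}), the $x$ dependence is set by the density of
pion quarks at $x/2$. For example, if colors and spins are uncorrelated, the
angle-integrated sum over $R$ reduces to $(G_0+2G_2)FF'/576$, where $F$ and $F'$
are the total pair densities.

The sum over $X$ also contains the vacuum. Only the singlet axial operator
connects the pion to it,
\[
\langle0|\bar u(\tfrac\lambda2\ell)\slashed\ell\gamma_5d(-\tfrac\lambda2\ell)|\pi^-\rangle
=if_\pi\int_0^1dz\,e^{i\lambda(z-1/2)}\phi(z),\qquad\int_0^1\phi\,dz=1,
\]
with $f_\pi=130$\,MeV. Writing $\phi_0=\phi(\frac12)$, we have
$|\langle0|O^0_A|\pi\rangle|=2\pi f_\pi\phi_0/\sqrt3$ and therefore
\begin{equation}\label{eq:delta}
F_{{\bf1}A}(x)=\frac\pi6f_\pi^2\phi_0^2\;\delta(1-x)+\mbox{continuum}.
\end{equation}
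The coefficient equals the squared valence wave function of the pion~\cite{LB} at
$z=1/2$ and zero separation, which confirms the normalization of $F$. The model
(\ref{eq:model}) vanishes at $x=1$. The QCD result has a peak there,
\begin{equation}\label{eq:peak}
\frac{d\sigma_{\rm peak}}{dM^2}=\frac{2^{13}\pi^6}{243}\,
\frac{\alpha_s^4f_\pi^2\phi_0^2\rinv^2}{s^2M^6}\,G_0\,F'_{{\bf1}A}(M^2/s).
\end{equation}

Only $S_0$ contributes to the peak. For every target and every remnant $X'$, the
angular distribution is then $K_0/m_T^2$ and the spin state of the pair is given
by Eq.~(\ref{eq:S0}). Each meson has the weights $\kappa^2:\kappa^2:(2-\kappa)^2$
along $X,Y,Z$. Its decay muons follow $1+\lambda_\vartheta\cos^2\vartheta$ about
the $Z$ axis, with
\begin{equation}\label{eq:pol}
\lambda_\vartheta=-\frac{2(1-\kappa)}{2-2\kappa+\kappa^2},\qquad
\mbox{Prob(both longitudinal)}=\frac{(2-\kappa)^2}{4-4\kappa+3\kappa^2}.
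\end{equation}
No hadronic parameter enters. For $\beta^2\le0.4$, that is $M\lesssim8\GeV$, one
has $\lambda_\vartheta<-0.88$ and a probability of at least $8/9$. By contrast,
SPS from a massless $q\bar q$ pair has $J_z=\pm1$ and cannot give two
longitudinal mesons at threshold.

Now let the target be a proton and $X'$ a neutron, with momentum transfer $t$ and
skewness $\xi=x'/(2-x')$. The matrix element of $O'^0_A$ is by definition
$2\pi/\sqrt3$ times the usual spinor combination of the isovector GPDs
$\tilde H=\tilde H^u-\tilde H^d$ and $\tilde E=\tilde E^u-\tilde E^d$~\cite{GPD},
taken at zero average momentum fraction. The spin-averaged square of that
combination is $4W$, with
\[
W=(1-\xi^2)\tilde H^2-2\xi^2\tilde H\tilde E-\frac{\xi^2t}{4m_N^2}\tilde E^2,
\qquad\tilde H=\tilde H(0,\xi,t),\quad\tilde E=\tilde E(0,\xi,t).
\]
The neutron phase space together with the delta function gives $|dt|/16\pi^2$.
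The neutron therefore contributes $\int|dt|\,W/24\pi$ to $F'_{{\bf1}A}$, and
\begin{equation}\label{eq:excl}
\frac{d\sigma(\pi^-p\to\Jp\,\Jp\,n)}{dM^2\,d|t|}
=\frac{2^{10}\pi^5}{729}\,\frac{\alpha_s^4f_\pi^2\phi_0^2\rinv^2}{s^2M^6}\,G_0\,W .
\end{equation}
All terms in Eq.~(\ref{eq:main}) are non-negative, so this channel is a lower
bound on the leading-order intrinsic cross section on a proton.

At small $|t|$ the GPD $\tilde E$ has a pion pole~\cite{GPD}. Keeping only this
pole,
\[
\tilde E=\frac{\phi_0}{2\xi}\,\frac{4g_Am_N^2}{m_\pi^2-t},\qquad
W=\phi_0^2\,g_A^2m_N^2\,\frac{|t|}{(m_\pi^2-t)^2}.
\]
This allows a check. Using Eq.~(\ref{eq:delta}) for both hadrons gives
\[
\sigma(\pi^+\pi^-\to\Jp\,\Jp)=\frac{2^{12}\pi^7}{729}\,
\frac{\alpha_s^4f_\pi^4\phi_0^4\rinv^2}{M^8}\,G_0 .
\]
Multiplying by the Sullivan flux~\cite{Sullivan},
$g_A^2m_N^2\,x'|t|\,dx'd|t|/[4\pi^2f_\pi^2(m_\pi^2-t)^2]$, reproduces the pole
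term of Eq.~(\ref{eq:excl}).

For an estimate we take $s=357\GeV^2$, $\alpha_s=0.25$ at the scale $M/2$,
$g_A=1.27$ and the asymptotic value $\phi_0=3/2$. We use $\rinv=0.7\GeV$, which
corresponds to a Gaussian with an rms quark distance of $0.39$\,fm. The pole term
becomes
\[
\sigma=0.21\pb\times\int d\eta\,\eta\,G_0\,J,\qquad
J=\Big[\ln(\tau+m_\pi^2)+\frac{m_\pi^2}{\tau+m_\pi^2}\Big]_{\tau=\tau_0}^{\tau=\tau_1},
\qquad\tau_0=\frac{x'^2m_N^2}{1-x'},
\]
where $\tau_1=0.5\GeV^2$ is a cut on $|t|$. The factor $J$ falls from $2.23$ at
threshold to $1.94$ at $\eta=0.6$. The elementary integral of $\eta G_0$ is $0.98$
over $0.6\le\eta\le1$ and $688/315$ over the whole range. Hence
\begin{equation}\label{eq:number}
\sigma_{\rm pole}(\pi^-p\to\Jp\,\Jp\,n)\approx0.4\pb
\qquad(M\lesssim8\GeV,\ |t|\le0.5\GeV^2),
\end{equation}
and the pole term stays below about $1\pb$ when all masses are included.

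This number is uncertain by a factor of several. It scales as
$\alpha_s^4\phi_0^4$ and omits $\tilde H$ and the pion--nucleon form factor.
Moreover, $\Lambda/mv$ is not very small for charm. To gauge this last point, keep
a Gaussian $r$ dependence of both pion wave functions inside the integral
(\ref{eq:overlap}). At $p_T=0$ the rate is then multiplied by
$[1+4\langle k_T^2\rangle/\pi\rinv^2]^{-2}$, which is about $1/2$ for a mean
squared quark momentum $\langle k_T^2\rangle=0.15\GeV^2$.

Equation~(\ref{eq:number}) amounts to a few percent of the measured COMPASS cross
section. The COMPASS limit was obtained with the model shape and does not apply
directly to a peak. In the exclusive channel the pair has the laboratory energy
$E_{\rm beam}-|t|/2m_N$, within $0.3\GeV$ of the beam energy. The published
selection requires a four-muon momentum below $190\GeV/c$~\cite{COMPASS} and would
cut into such a peak once it is smeared by the resolution. A new search should
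keep this region and use Eq.~(\ref{eq:pol}) against SPS.

\subsection{Production of doubly charmed baryons}

In Ref.~\cite{KG} doubly charmed baryons are related to $\Jp$ pairs through
empirical coalescence fractions. For pair production in the neutron channel the
relation can be calculated. Let the four quarks form a spin-1 antitriplet diquark
$(cc)$ and its antiparticle, with the diquark mass set equal to $m$. In
Eq.~(\ref{eq:BS}) the color factor $\delta^{ij}/\sqrt3$ becomes
$\epsilon^{ijk}/\sqrt2$, and the identical quarks supply a further factor
$\sqrt2$. Transposing one charm line with $C\gamma_\nu^TC^{-1}=-\gamma_\nu$ leads
back to the trace $h_{\mu\nu}$. Apart from the wave function, only the color and
counting factors change. They are
\[
\epsilon^{ii'k}\,T^a_{ij}T^a_{i'j'}\,\epsilon^{jj'l}=-\tfrac43\delta^{kl}
\quad\mbox{for diquarks},\qquad
2\cdot\tfrac13\trace T^aT^a=\tfrac83\quad\mbox{for mesons}.
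\]
Summing over the diquark colors and including $1/2$ for identical mesons, we find
at equal kinematics
\begin{equation}\label{eq:diquark}
\frac{d\sigma\big((cc)(\bar c\bar c)\,n\big)}{d\sigma(\Jp\,\Jp\,n)}
=\frac{3\,(4/3)^2}{\frac12(8/3)^2}\,\frac{\rinv_{cc}^2}{\rinv^2}
=\frac32\,\frac{\rinv_{cc}^2}{\rinv^2}.
\end{equation}
The coupling and all properties of the beam and target cancel. If the $cc$
potential is half of a $c\bar c$ potential proportional to $r^\nu$, distances in
the diquark are larger by $2^{1/(2+\nu)}$. The ratio then runs from $3/8$ for a
Coulomb potential to $0.94$ for a linear one. Well above the baryon pair threshold
the diquarks fragment into doubly charmed hadrons, so such pairs are about as
frequent as $\Jp$ pairs in this channel. A single diquark accompanied by two
unbound antiquarks is not included in Eq.~(\ref{eq:diquark}).

\section{Conclusion}

At lowest order in QCD, the double $\Jp$ signal from charm attached to both
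valence quarks of a pion is given by Eq.~(\ref{eq:main}). It replaces the
postulated shape and fitted normalization of Eq.~(\ref{eq:model}) by defined
matrix elements. It also yields three predictions that the model lacks: a peak at
the full beam momentum, the polarization~(\ref{eq:pol}), and the absolute cross
section~(\ref{eq:excl}), estimated at a few tenths of a picobarn for COMPASS.

These are leading-order results. We have not proved factorization to all orders or
resummed logarithms of $v$. Color-octet transitions, feed-down and tetraquark
resonances are left out, as are higher-order graphs with a single target parton.
The continuum in $x$ and the inelastic target remnants involve two-parton
distributions that have not been measured, so Eq.~(\ref{eq:number}) is not an
upper limit on the inclusive signal. A four-charm component that lies outside the
heavy-quark expansion is neither described nor excluded.

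\end{document}
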